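\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Partitioning a union of $r$ graphs into $r$ cycles and a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Gy\'arf\'as, and Pyber conjectured that every $r$-edge-coloured $K_n$ has a vertex partition into $r$ monochromatic cycles. This is now known to be false, even approximately. We determine the order of the connectivity which makes it true. For every $r$, if all but two of the colour classes are $K\log n$-connected, where $K=K(r)$, then there is a partition into $r$ monochromatic cycles of different colours. On the other hand, for large $r$ there are colourings in which every colour class is $\frac13\log_2 n$-connected and any $r$ disjoint monochromatic cycles miss a constant fraction of the vertices.

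The positive result comes from a theorem about arbitrary graphs. If $G_1,\dots,G_r$ satisfy a joint linkage condition, then there are disjoint cycles $C_i\subseteq G_i$ whose deletion from $G_1\cup\dots\cup G_r$ leaves a graph $H$ with $\Delta(H)\leq \eps|H|$. When the independence number of the union is bounded, nothing is left at all. Up to the constants, this extends both a theorem of Pokrovskiy and the Chv\'atal--Erd\H{o}s Theorem from one graph to any number of graphs.
\end{abstract}

\section{Introduction}
This paper is about statements of the following kind.
\begin{equation}\label{Main}\tag{$\dagger$}
\parbox{0.88\textwidth}{``If $G$ is a union of well-connected graphs $G_1,\dots,G_r$, then deleting one cycle from each $G_i$ is enough to make $G$ sparse.''}
\end{equation}
The cycles should be vertex-disjoint, and deleting a cycle means deleting its vertices. For $r=1$ there are two precise versions of (\ref{Main}). In the first, nothing is left.

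\begin{theorem}[Chv\'atal and Erd\H{o}s, \cite{CE}]\label{CE}
A $k$-connected graph $G$ with $|G|\geq 3$ and $\alpha(G)\leq k$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Pokrovskiy, \cite{PokSparse}]\label{Pok}
In any $k$-connected graph there is a cycle whose deletion leaves a graph $H$ with $\Delta(H)\leq \frac{1}{k+1}|H|+3$.
\end{theorem}

Both theorems are proved by rerouting an extremal cycle. With several graphs this breaks down, since rerouting a cycle of $G_1$ may cut a cycle of $G_2$ into many pieces. The difficulty is real. We will see that no constant connectivity guarantees even two disjoint paths with prescribed ends, one in $G_1$ and one in $G_2$. The graphs have to be well connected together, in the following sense.

\begin{definition}
Graphs $G_1,\dots,G_r$ are \textbf{jointly $\ell$-linked} if each has at least $2\ell$ vertices and the following holds. For all $m\leq \ell$, all $i_1,\dots,i_m\in[r]$, and all distinct vertices $s_1,t_1,\dots,s_m,t_m$ with $s_j,t_j\in V(G_{i_j})$, there are disjoint paths $P_1,\dots,P_m$ such that $P_j$ joins $s_j$ to $t_j$ in $G_{i_j}$.
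\end{definition}

The vertex sets and edge sets of the graphs may overlap in any way. Our main theorem is that this condition, with $\ell$ constant, implies (\ref{Main}).

\begin{theorem}\label{Sparse}
For all $r\geq1$ and $\eps>0$ there is an $\ell$ with the following property. Let $G_1,\dots,G_r$ be jointly $\ell$-linked graphs with union $G$. Then there are disjoint cycles $C_i\subseteq G_i$, each either empty or of length at least $3$, such that $H=G\setminus(C_1\cup\dots\cup C_r)$ satisfies
$$\Delta(H)\leq \eps|H|.$$
If $\alpha(G)<1/(2\eps)$, then the cycles can be chosen so that $H$ is empty.
\end{theorem}

A single graph is jointly $\ell$-linked exactly when it is $\ell$-linked, and every $10\ell$-connected graph is $\ell$-linked \cite{TW}. So the case $r=1$ gives Theorems~\ref{CE} and~\ref{Pok} with worse constants. For several graphs, logarithmic connectivity is enough.

\begin{corollary}\label{SparseConn}
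For all $r$ and $\eps$ there is a $K$ such that the conclusion of Theorem~\ref{Sparse} holds whenever $|G|\geq 2$ and every $G_i$ is $K\log |G|$-connected.
\end{corollary}

\subsubsection*{An application: Partitioning an $r$-coloured $K_n$ into $r$ monochromatic cycles.}
Our interest in (\ref{Main}) comes from the following conjecture, which was also the target of Theorem~\ref{Pok}. As usual, an edge, a vertex, and the empty set count as cycles.

\begin{conjecture}[Erd\H{o}s, Gy\'arf\'as, and Pyber, \cite{EGP}]\label{EGP}
Every $r$-edge-coloured complete graph has a vertex partition into $r$ monochromatic cycles.
\end{conjecture}

For $r=2$ this holds with cycles of different colours, as conjectured by Lehel and proved by Bessy and Thomass\'e \cite{BT}. For general $r$ and large $n$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi \cite{GRSS} showed that $O(r\log r)$ cycles suffice. Pokrovskiy \cite{PokCycles} disproved the conjecture for $r\geq3$, with examples in which $r$ cycles still cover all vertices but one. He proposed that $r$ disjoint cycles always cover all but a bounded number of vertices. He proved this for $r=3$ using Theorem~\ref{Pok}, and Letzter proved it independently (see \cite{PokSparse}). Recently Li and Wang \cite{LW} showed that for large $r$ the number of cycles needed can be $\Omega(r\log\log r)$, and that $r$ cycles may have to miss linearly many vertices. Liu and Wu \cite{LiuWu} showed that four colours can already require five paths.

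In all of these counterexamples the colour classes are poorly connected. We prove that this is unavoidable. For highly connected colourings the conjecture is true for every $r$, with no vertex left over, and in the strong form proposed by Lehel.

\begin{theorem}\label{Positive}
For every $r\geq 3$ there are $\ell$ and $K$ such that the following holds for all $n\geq2$. Suppose that in an $r$-edge-colouring of $K_n$, some $r-2$ of the colour classes are each $K\log n$-connected, or are jointly $\ell$-linked. Then $K_n$ has a vertex partition into $r$ monochromatic cycles of different colours.
\end{theorem}

The bound of $r$ cycles is best possible. To see this, take large sets $A_1,\dots,A_r$ with $|A_{i+1}|=3|A_i|$, and give colour $i$ to all edges between $A_i$ and $A_j$ for $i\leq j$. Each colour class has linear connectivity, and a partition into at most $r$ cycles must use every colour. Also, ``$r-2$'' cannot be replaced by ``$r-3$'', because Conjecture~\ref{EGP} fails for $r=3$. Less obviously, the logarithm is needed.

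\begin{theorem}\label{Negative}
There are absolute constants $r_0$ and $c>0$ such that for every $r\geq r_0$ and all sufficiently large $n$, there is an $r$-edge-colouring of $K_n$ with the following properties. Every colour class is spanning and $\frac13\log n$-connected. Any $r$ disjoint monochromatic paths or cycles, of any colours, miss at least $cn$ vertices.
\end{theorem}

So for each large $r$, the connectivity threshold for Conjecture~\ref{EGP} is $\Theta(\log n)$.

The tools behind Theorem~\ref{Sparse} also give a result about arbitrary colourings. Let $p(r)$ be the least number of monochromatic cycles which partition every sufficiently large $r$-edge-coloured $K_n$. Let $a(r)$ be the least number of disjoint monochromatic cycles which always cover $n-o(n)$ vertices.

\begin{theorem}\label{Exact}
For every $r$ we have $a(r)\leq p(r)\leq a(r)+r+1$.
\end{theorem}

Since $p(r)/r\to\infty$ by \cite{LW}, it follows that $p(r)=(1+o(1))a(r)$ as $r\to\infty$.

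Theorem~\ref{Exact} is proved in Section~\ref{SecShort}, Theorem~\ref{Sparse} in Section~\ref{SecLinked}, Corollary~\ref{SparseConn} in Section~\ref{SecConn}, and Theorems~\ref{Positive} and~\ref{Negative} in Section~\ref{SecApp}.

\subsection*{Notation}
Logarithms are to base $2$, ``disjoint'' means vertex-disjoint, and the empty graph has maximum degree $0$. A colour class is the graph formed by the edges of one colour, so it need not be spanning. In Sections~\ref{SecShort} and~\ref{SecLinked}, $G$ is the union of $G_1,\dots,G_r$, and we call $i$ the colour of the subgraphs of $G_i$. Neighbours are taken in $G$ unless a colour is specified. A set $Y$ is \emph{$\gamma$-sparse} if $\Delta(G[Y])\leq\gamma|Y|$. We write $x\ll y$ to mean that $x>0$ is sufficiently small in terms of $y$.

\section{A short theorem about arbitrary colourings}\label{SecShort}
In this section we prove Theorem~\ref{Exact}. Its proof shows, in a simple setting, how our two main tools work together. The first is a path which can give up any few of its vertices. The second uses those vertices to cover a small leftover set. This general plan goes back to \cite{EGP}, and its implementation with regular pairs to \cite{Haxell,GRSS}.

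\begin{definition}
Let $Q$ be a set of vertices with two distinguished \textbf{ends} $a$ and $b$.
\begin{itemize}
\item $Q$ is a \textbf{free $\mu$-block} of colour $i$ if for every $D\subseteq Q\setminus\{a,b\}$ with $|D|\leq\mu|Q|$, there is an $a$--$b$ path in $G_i$ with vertex set $Q\setminus D$.
\item $Q$ is a \textbf{bipartite $\mu$-block} of colour $i$ if it is divided into two \textbf{sides} of equal size, and the same holds for every such $D$ which has equally many vertices on the two sides.
\end{itemize}
\end{definition}

A pair $(A,B)$ of disjoint sets is \emph{$\xi$-regular} in a graph if the density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\xi|A|$ and $|B'|\geq \xi|B|$ is within $\xi$ of the density between $A$ and $B$. We use the following standard consequences of Szemer\'edi's Regularity Lemma (see \cite{KS}).

\begin{lemma}\label{Reg}
For all $r,q,\xi,d>0$ there is a $\delta>0$ such that every sufficiently large set $U\subseteq V(G)$ has the following properties.
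\begin{enumerate}[\normalfont(i)]
\item $U$ contains $q$ disjoint sets of the same size $m\geq\delta|U|$, any two of which form a $\xi$-regular pair in every $G_i$.
\item If $U$ spans at least $d|U|^2$ edges of $G_i$, then it contains two sets of the same size $m\geq\delta|U|$ which form a $\xi$-regular pair of density at least $d$ in $G_i$.
\end{enumerate}
\end{lemma}

A special case of the Blow-up Lemma \cite{KSS} says that a large, balanced, sufficiently regular pair of linear minimum degree has a Hamilton path between any two vertices on opposite sides. Changing a small proportion of the vertices keeps a pair regular, with a slightly worse parameter. This gives the following form of the result.

\begin{lemma}\label{Blow}
Let $1/m\ll\xi\ll d$, and let $(A,B)$ be a $\xi$-regular pair of density at least $d$ in some graph, with $|A|=|B|=m$. Let $A',B'$ be disjoint sets of equal size with $|A'\triangle A|,|B'\triangle B|\leq5\xi m$. Suppose that each vertex of $A'$ has at least $dm/2$ neighbours in $B$, and each vertex of $B'$ has at least $dm/2$ neighbours in $A$. Then any $a\in A'$ and $b\in B'$ are joined by a path with vertex set $A'\cup B'$.
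\end{lemma}

\begin{lemma}\label{Blocks}
For all $r$ and $d,\gamma\in(0,1)$ there are $\delta,\mu>0$ such that every sufficiently large $U\subseteq V(G)$ has the following properties.
\begin{enumerate}[\normalfont(i)]
\item If $e(G[U])\geq d|U|^2$, then $U$ contains a bipartite $\mu$-block with at least $\delta|U|$ vertices.
\item $U$ contains a set of at least $\delta|U|$ vertices which is either $\gamma$-sparse or a free $\mu$-block whose ends are adjacent in its colour.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\ll d,\gamma,1/r$ and $\mu=\xi/12$. Suppose that $(A,B)$ is a $\xi$-regular pair of density at least $d'\geq 2\xi$ with $|A|=|B|=m$. To \emph{trim} it, delete $\lceil\xi m\rceil$ vertices from each side, including all those with fewer than $d'm/2$ neighbours on the other side.

(i) Some colour has at least $d|U|^2/r$ edges in $U$. Trim the pair given by Lemma~\ref{Reg}(ii), and choose ends on opposite sides. By Lemma~\ref{Blow} this is a bipartite $\mu$-block.

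(ii) Let $d'=\gamma/(8r)$ and $p=\lceil 8/\gamma\rceil$. Take $q$ sets as in Lemma~\ref{Reg}(i), where $q$ is the $(r+1)$-colour Ramsey number of $K_p$. Label a pair of them by a colour in which it has density at least $d'$, or by $0$ if there is none. There are $p$ sets all of whose pairs have the same label.

If the label is $0$, then the union $W$ of these sets has average degree at most $(1/p+rd')|W|\leq\gamma|W|/4$. At least half of its vertices have degree at most $\gamma|W|/2$, and they form a $\gamma$-sparse set.

Otherwise the label is some $i\in[r]$, and we work in $G_i$. Let $A,B,C$ be three of the sets, and trim $(A,B)$ to $(A_0,B_0)$. Choose $a\in A_0$ with at least $d'm/2$ neighbours in $C$, and a neighbour $b\in B_0$ of $a$. All but $2\xi m$ vertices of $C$ have at least $d'm/2$ neighbours in each of $A$ and $B$. Let $C_0$ consist of $\lceil\xi m\rceil$ such vertices adjacent to $a$, and put $Q=A_0\cup B_0\cup C_0$.

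Let $D\subseteq Q\setminus\{a,b\}$ have size at most $\mu|Q|\leq\xi m/4$. If $|Q\setminus D|$ is even, share $C_0\setminus D$ between $A_0\setminus D$ and $B_0\setminus D$ so that the two sides become equal, and apply Lemma~\ref{Blow}. If it is odd, remove $a$ and then share out $C_0\setminus D$ in the same way, with at least one vertex $y$ going to the first side. Lemma~\ref{Blow} gives a spanning $y$--$b$ path, to which we add the edge $ay$.
\end{proof}

The second tool covers a small set with one path of each colour. We shrink the large set until each relevant colour has many vertices joined to all of it.

\begin{lemma}\label{Hubs}
Let $\gamma\in(0,1)$, $\theta=\gamma/r$, $M=\lceil2/\theta\rceil$, and $\nu=\theta^{rM}$. Let $S\neq\emptyset$ and $L$ be disjoint sets of vertices. Then there are a set $Y\subseteq S$ with $|Y|\geq\nu|S|$ and disjoint sets $X_1,\dots,X_r\subseteq L$ with the following properties.
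\begin{enumerate}[\normalfont(i)]
\item Every vertex of $L\setminus(X_1\cup\dots\cup X_r)$ has fewer than $\gamma|Y|$ neighbours in $Y$.
\item Each nonempty $X_i$ contains between $1$ and $M$ \textbf{hubs}, which are joined to all of $Y$ in $G_i$. Two hubs $a_i,b_i$, possibly equal, are its \textbf{ends}.
\item Suppose that $X\subseteq X_i$ is nonempty and contains all the hubs of $X_i$, and that $D\subseteq Y$ satisfies $|D|+|X|\leq\theta^2|Y|/10$. Then $G_i$ has an $a_i$--$b_i$ path consisting of $X$ and $|X|-1$ vertices of $Y\setminus D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $Y=S$ and no hubs. Suppose that some colour $i$ has fewer than $M$ hubs, and some $x\in L$ which is not yet a hub has at least $\theta|Y|$ neighbours in $Y$ in colour $i$. Then make $x$ a hub of colour $i$, and replace $Y$ by the set of these neighbours. This process stops after at most $rM$ steps.

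Put the hubs of colour $i$ into $X_i$, and let $a_i$ and $b_i$ be the first and last of them. Any other vertex of $L$ with at least $\gamma|Y|$ neighbours in $Y$ has at least $\theta|Y|$ of them in some colour $i$. Put it into one such $X_i$. Since the process has stopped, this colour has $M$ hubs. Now (i) and (ii) hold.

For (iii), call two vertices of $X$ \emph{close} if they have at least $\theta^2|Y|/10$ common $G_i$-neighbours in $Y$. Among any $M$ vertices of $X$ some two are close. Otherwise, since $2\leq M\theta\leq 3$, their neighbourhoods would cover at least $\big(M\theta-\binom M2\theta^2/10\big)|Y|>|Y|$ vertices of $Y$.

Partition the non-hubs of $X$ into as few paths of the closeness graph as possible. No two first vertices of these paths are close, so there are at most $M-1$ paths. A hub is close to every other vertex of $X$. By placing the paths between the hubs, we order $X$ from $a_i$ to $b_i$ so that consecutive vertices are close. Now greedily insert distinct common neighbours from $Y\setminus D$.
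\end{proof}

We call $Y$ a \emph{reservoir}, and the nonempty sets $X_i$ its \emph{bundles}.

\begin{proof}[Proof of Theorem~\ref{Exact}]
The lower bound is trivial. For the upper bound, let $n$ be large. A complete graph has no large $\frac12$-sparse set, so Lemma~\ref{Blocks}(ii) gives a free $\mu$-block $Q$ with $|Q|\geq\delta n$, whose ends $a,b$ are adjacent in its colour. Cover $K_n\setminus Q$ by $a(r)$ disjoint monochromatic cycles, apart from a set $L$ of $o(n)$ vertices.

Apply Lemma~\ref{Hubs} to $Q\setminus\{a,b\}$ and $L$, with $\gamma=\frac12$. By (i), the bundles cover $L$. By (iii), they can be covered by at most $r$ disjoint monochromatic paths. By (ii), each of these can be closed with one more vertex of the reservoir. This uses $|L|\leq\mu|Q|$ vertices of $Q$, so the rest of $Q$ spans a monochromatic cycle.
\end{proof}

\section{Partitioning jointly linked graphs}\label{SecLinked}
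In this section we prove Theorem~\ref{Sparse}. We first cover $G$, apart from a set which will be left over, by boundedly many blocks, bundles, and single vertices. We then link the pieces of each colour into one cycle.

There are two difficulties. First, the linking paths may be long and may run through the pieces. They unbalance the bipartite blocks, and so we set aside vertices with which to repair this damage. Second, $H$ has to be sparse relative to its own order, which could be anything between $0$ and $|G|$. For this reason the construction runs in rounds at smaller and smaller scales, arranged so that the vertices left over from different rounds have few edges between them.

The first lemma gives us many linkings to choose from.

\begin{lemma}\label{Many}
Let $G_1,\dots,G_r$ be jointly $\ell$-linked, where $\ell\geq2mN$. For $j\in[m]$ let $s_j,t_j\in V(G_{i_j})$, where these vertices need not be distinct. Call a family of disjoint paths $P_1,\dots,P_m$ a \textbf{linking} if each $P_j$ has at least two vertices and runs in $G_{i_j}$ from a $G_{i_j}$-neighbour of $s_j$ to a $G_{i_j}$-neighbour of $t_j$. Then there are $N$ pairwise disjoint linkings.
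\end{lemma}
\begin{proof}
Each $G_i$ has minimum degree at least $2\ell-1$. Otherwise we could ask to join a vertex to a non-neighbour, while using all of its neighbours as ends of the other $\ell-1$ paths. So we can greedily choose $N$ neighbours of the appropriate colour for each $s_j$ and each $t_j$, all distinct. Now link the resulting $mN$ pairs.
\end{proof}

The second lemma chooses which vertices of a reservoir to leave uncovered. It holds for all $h$, however small.

\begin{lemma}\label{Release}
Let $\beta\in(0,1)$ and $\gamma=\beta^2/100$. Let $Y$ and $Z$ be disjoint sets such that every vertex of $Z$ has at most $\gamma|Y|$ neighbours in $Y$. Let $Y'\subseteq Y$ have $|Y'|\geq3|Y|/4$, and let $z,h$ be integers with $0\leq z\leq|Y|/4$ and $h\geq|Z|+z$. Then there is a set $Z'\subseteq Y'$ of size $z$ such that the bipartite graph between $Z$ and $Z'$ has maximum degree at most $\beta h$. If $Y$ is $\gamma$-sparse, then we can also ensure that $\Delta(G[Z'])\leq\beta h$.
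\end{lemma}
\begin{proof}
At most $|Y|/4$ vertices of $Y$ have more than $4\gamma|Z|$ neighbours in $Z$. Discard them from $Y'$, noting that $4\gamma|Z|\leq\beta h$. Form $Z'$ by drawing $z$ of the remaining vertices at random without replacement. At least $|Y|/4$ vertices are available at each draw.

Let $b=\lfloor\beta h\rfloor+1$. A given vertex of $Z$ has at least $b$ neighbours in $Z'$ with probability at most
$$\binom zb(4\gamma)^b\leq\Big(\frac{4e\gamma h}{b}\Big)^b\leq\Big(\frac\beta8\Big)^b.$$
If $Y$ is $\gamma$-sparse, then the same bound holds for the $j$th vertex drawn, by conditioning on that vertex. There are at most $h<b/\beta$ events to avoid, and $(b/\beta)(\beta/8)^b<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sparse}]
We may assume that $\eps\leq1/10$. Set
$$k=\lceil6/\eps\rceil,\qquad \beta=\eps/(6k),\qquad\gamma=\beta^2/100,$$
and let $\theta,M,\nu$ be as in Lemma~\ref{Hubs}. Choose further constants
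$$1/\ell\ll1/N\ll1/m_0\ll\eta\ll\delta,\mu\ll d\ll\nu,$$
where $\delta$ and $\mu$ satisfy Lemma~\ref{Blocks} for the density $d$ and the sparsity $\gamma\nu$. From now on ``block'' means ``$\mu$-block''.

\medskip\noindent\textbf{Step 1: The rounds.}
Let $U_1=V(G)$. Round $j$ treats the set $U=U_j$ as follows.

If $|U|<m_0$, then declare each $v\in U$ to be a \emph{singleton}. Its colour is any $i$ with $v\in V(G_i)$, and both of its ends are $v$. Put $Z^*=\emptyset$ and stop. Call this \emph{ending A}.

Suppose that $|U|\geq m_0$, and start with $R=U$. If $U$ contains a free block with at least $\delta^2|U|/3$ vertices, remove one such block from $R$. Then, as long as $|R|>\eta|U|$ and $e(G[R])\geq d|R|^2$, remove from $R$ a bipartite block with at least $\delta|R|$ vertices. This produces at most $1/(\delta\eta)$ bipartite blocks.

On each side of each bipartite block $Q$, choose a \emph{buffer} of $\lceil\eta^2|Q|\rceil$ vertices, avoiding the ends. The rest of $Q$ is its \emph{core}. The buffers of the round contain at most $4\eta^2|U|$ vertices in total. There are two cases, depending on the final set $R$.

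\textbf{Case 1:} Suppose that $|R|\leq\eta|U|$. We call such a round \emph{dense}. Let $L_j$ be the union of $R$ and the buffers, so that $|L_j|\leq2\eta|U|$. Call the first block removed in the round \emph{principal}.

If the principal block is free, then its vertices other than the ends form the only \emph{source} of the round. If it is bipartite, then each side of its core has at least $\delta|U|/3$ vertices other than the ends. In this case $U$ has no free block with at least $\delta^2|U|/3$ vertices. So by Lemma~\ref{Blocks}(ii), each side of the core contains a $\gamma\nu$-sparse set of at least $\delta^2|U|/3$ vertices which avoids the ends. These two sets are the sources.

Apply Lemma~\ref{Hubs} to each source in turn, together with the vertices of $L_j$ which are not yet in a bundle. This gives one or two reservoirs, each of size at least $\nu\delta^2|U|/4$. If there are two, then both are $\gamma$-sparse. Let $U_{j+1}$ consist of the vertices of $L_j$ which are in no bundle. Then
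\begin{equation}\label{Far}
\text{every vertex of $U_{j+1}$ has at most $\gamma|Y|$ neighbours in each reservoir $Y$ of round $j$.}
\end{equation}
If $j<k$, go on to round $j+1$. If $j=k$, put $Z^*=U_{k+1}$ and stop. Call this \emph{ending B}.

\textbf{Case 2:} Suppose that $|R|>\eta|U|$, so that $e(G[R])<d|R|^2$. Let $S$ consist of the vertices of $R$ with at most $\gamma|R|$ neighbours in $R$. Let $L_j$ be the union of $R\setminus S$ and the buffers. Then $|L_j|\leq(2d/\gamma+4\eta)|R|$.

As long as at least $\gamma|R|$ vertices of $S$ are in no reservoir, apply Lemma~\ref{Hubs} to these vertices, together with the vertices of $L_j$ which are not yet in a bundle. This gives disjoint reservoirs, each of size at least $\nu\gamma|R|$. Let $Z^*$ consist of $S$ and the vertices of $L_j$ which are in no bundle, and stop. Call this \emph{ending C}. Every vertex of $Z^*$ has at most $2\gamma|R|$ neighbours in $S$, so
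\begin{equation}\label{EndC}
\Delta(G[Z^*])\leq2\gamma|R|+|L_j|\leq3\gamma|R|.
\end{equation}

This completes the description of the rounds. In both cases, the choice of $d$ and $\eta$ ensures that
\begin{equation}\label{Small}
|L_j|\leq\eps\theta^2|Y|/100\qquad\text{for every reservoir $Y$ of round $j$.}
\end{equation}
The singletons, free blocks, cores, and bundles, together with $Z^*$, partition $V(G)$. Call the singletons, blocks, and bundles \emph{pieces}. Each piece has a colour and two ends.

\medskip\noindent\textbf{Step 2: Linking the pieces.}
Let $\mathcal P$ be the family consisting of all blocks, all buffers, all reservoirs, the set $S$ in ending C, and the sets $\{v\}$ for all hubs and ends $v$. The number of pieces and $|\mathcal P|$ are both at most some $B$ which depends only on the constants chosen before $N$. Give each vertex the weight
$$w(v)=\sum_{P\in\mathcal P:\ v\in P}\frac1{|P|}.$$
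The total weight is at most $B$. For every set $T$ and every $P\in\mathcal P$ we have $|T\cap P|\leq w(T)|P|$.

Order the pieces of each colour cyclically. Pair the second end of each piece with the first end of the next piece of the same colour. By Lemma~\ref{Many} these pairs have $N$ disjoint linkings. Fix one whose vertex set $T_0$ satisfies $w(T_0)\leq B/N$.

We now rebalance the bipartite blocks $Q_1,\dots,Q_p$, in the order in which they were found. Suppose that we have defined $T_{f-1}\supseteq T_0$ with $w(T_{f-1})\leq\eta^2/2$. Let the two sides of the core of $Q_f$ contain $x$ and $y$ vertices of $T_{f-1}$, where $x\geq y$. Then $x-y\leq w(T_{f-1})|Q_f|\leq\eta^2|Q_f|/2$. The buffer on the first side has at least $\eta^2|Q_f|/2$ vertices outside $T_{f-1}$. Let $Q_f$ \emph{reclaim} the $x-y$ lightest of these, and add them to $T_{f-1}$ to form $T_f$. We have
$$w(T_f)\leq w(T_{f-1})+\frac{x-y}{\eta^2|Q_f|/2}\,B\leq(1+2B/\eta^2)\,w(T_{f-1}).$$
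Since $N$ is large, $(1+2B/\eta^2)^{B}B/N\leq\eta^2/2$. So the process can be completed, and $T=T_p$ has weight at most $\eta^2/2$. In particular,
\begin{equation}\label{Light}
\text{$T$ contains no hub and no end, and $|T\cap P|\leq\eta^2|P|$ for all $P\in\mathcal P$.}
\end{equation}

For a free block $Q$, let $Q^\circ=Q\setminus T$. For a bipartite block $Q$, let $Q^\circ$ consist of the vertices of its core outside $T$, and the vertices which it reclaimed. The buffers of $Q_f,\dots,Q_p$ are disjoint from the core of $Q_f$, so $T$ and $T_{f-1}$ meet this core in the same set. Hence $Q_f^\circ$ has equally many vertices on its two sides. Now $V(G)$ is partitioned into $T_0$, the singletons, the sets $Q^\circ$, the sets $X\setminus T$ for bundles $X$, and $Z^*\setminus T$.

\medskip\noindent\textbf{Step 3: Covering the bundles.}
Consider the bundles one at a time. For a bundle $X$ with reservoir $Y$, apply Lemma~\ref{Hubs}(iii) to $X\setminus T$, where $D$ consists of $Y\cap T$ and the vertices of $Y$ used for earlier bundles. If $X$ is from round $j$, then $|D|+|X\setminus T|\leq\eta^2|Y|+|L_j|\leq\theta^2|Y|/10$ by (\ref{Small}) and (\ref{Light}). We obtain a path in the colour of $X$ which joins its ends and covers $X\setminus T$. Call the reservoir vertices on these paths \emph{connectors}. Round $j$ has at most $|L_j|$ connectors.

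Let $Z_0$ be the set of vertices of $Z^*\setminus T$ which are not connectors. In ending C we have $|Z_0|\geq|R|/2$, so $Z_0$ is $6\gamma$-sparse by (\ref{EndC}).

\medskip\noindent\textbf{Step 4: Choosing $H$.}
The connectors of a dense round lie in its principal block, and may have unbalanced it. If that block is bipartite, let $\sigma_j\geq0$ be the difference between the numbers of connectors in its two reservoirs. If it is free, let $\sigma_j=0$. Let $\sigma$ be the sum of $\sigma_j$ over the dense rounds, and set
$$s=\begin{cases}\lceil2|Z_0|/\eps\rceil&\text{in ending B, if $\sigma<2|Z_0|/\eps$,}\\0&\text{otherwise.}\end{cases}$$
For a reservoir $Y$ of a dense round $j$, put $z_Y=s+\sigma_j$ if the round has another reservoir with more connectors than $Y$, and $z_Y=s$ otherwise. Let $h=|Z_0|+\sum_Yz_Y$. Since $Z_0\subseteq L_j$ and $\sigma_j\leq|L_j|$, inequality (\ref{Small}) gives
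$$z_Y\leq4|L_j|/\eps\leq|Y|/4.$$

Go through the dense rounds from the last to the first. From each reservoir $Y$ of round $j$ we \emph{release} a set $Z_Y$ of $z_Y$ vertices, chosen by Lemma~\ref{Release} with this value of $h$. Here $Y'$ consists of the vertices of $Y\setminus T$ which are not connectors, and $Z$ consists of $Z_0$ and the vertices released in rounds after $j$. The lemma applies by (\ref{Far}), because $Z\subseteq U_{j+1}$. Let $Z_j$ be the set of vertices released in round $j$. Let $H$ be the subgraph of $G$ induced on $Z_0$ and all the sets $Z_j$, so that $|H|=h$.

\begin{claim}
$V(G)\setminus V(H)$ can be partitioned into cycles $C_i\subseteq G_i$, each either empty or of length at least $3$.
\end{claim}
\begin{proof}
For each block $Q$, remove the connectors and released vertices from $Q^\circ$. The resulting set contains the ends of $Q$. If $Q$ is bipartite, then the set is balanced, by the choice of the numbers $z_Y$. The buffers and $T$ account for at most $5\eta^2|Q|$ missing vertices of $Q$. Further vertices are missing only if $Q$ is the principal block of a dense round $j$. There are then at most $9|L_j|/\eps\leq18\eta|U_j|/\eps$ of them, while $|Q|\geq\delta^2|U_j|/3$. So at most $\mu|Q|$ vertices are missing in total, and the set is spanned by a path in the colour of $Q$ between its ends.

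These paths, the paths from Step 3, the singletons, and the paths of the linking partition $V(G)\setminus V(H)$. Those of colour $i$, if there are any, join up to form one cycle. It has length at least $3$ because the paths of a linking have at least two vertices.
\end{proof}

\begin{claim}
$\Delta(H)\leq\eps h$.
\end{claim}
\begin{proof}
Let $v\in Z_j$, where $j\geq 0$. There are at most $2k$ sets $Z_Y$. If $j=0$, then $v$ has at most $\beta h$ neighbours in each of them. If $j\geq1$, then $v$ has at most $\beta h$ neighbours in each $Z_Y$ from an earlier round, and at most $\beta h$ neighbours in $Z_0$ and the later rounds together. Either way, $v$ has at most $2k\beta h\leq\eps h/2$ neighbours in $H$ outside $Z_j$. It remains to show that $\Delta(G[Z_j])\leq\eps h/2$.

Suppose that $j=0$. In ending A the set $Z_0$ is empty, and in ending C it is $6\gamma$-sparse. In ending B we have $h\geq\max(\sigma,s)\geq2|Z_0|/\eps$, so $|Z_0|\leq\eps h/2$.

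Suppose that $j\geq1$. If $s=0$, then $Z_j$ was released from a single $\gamma$-sparse reservoir, and so $\Delta(G[Z_j])\leq\beta h$. If $s>0$, then $\sigma<s$, and each of the $k$ dense rounds releases at least $s$ vertices. Hence $|Z_j|\leq3s\leq3h/k\leq\eps h/2$.
\end{proof}

Finally, suppose that $\alpha(G)<1/(2\eps)$. An $\eps$-sparse set with $m\geq1/\eps$ vertices contains an independent set of size at least $m/(\eps m+1)\geq1/(2\eps)$, so $G$ has no such set. Therefore ending C does not occur, and every principal block is free, which gives $\sigma=0$. If $Z_0$ were nonempty, then we would be in ending B with $h\geq s\geq 2/\eps$, and $V(H)$ would be such a set. So $Z_0=\emptyset$ and $s=0$, and $H$ is empty.
\end{proof}

\section{Partitioning highly connected graphs}\label{SecConn}
Here we compare joint linkedness with connectivity. In one direction we use the following part of a theorem about random vertex sampling.

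\begin{theorem}[Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn, \cite{CGGHK}]\label{Sampling}
There is an absolute constant $c$ with the following property. Let $F$ be a $\kappa$-connected graph on $m$ vertices, and keep each vertex independently with probability $p$, where $\kappa p^2\geq c\log m$. Then the vertices kept induce a connected graph, with probability tending to $1$ as $m\to\infty$.
\end{theorem}

The next lemma, together with Theorem~\ref{Sparse}, proves Corollary~\ref{SparseConn}.

\begin{lemma}\label{ConnLinked}
For every $\ell$ there is a $K$ such that for all $n\geq2$, any $K\log n$-connected graphs $G_1,\dots,G_r$ with at most $n$ vertices each are jointly $\ell$-linked.
\end{lemma}
\begin{proof}
Let $K$ be large, and note that each $G_i$ has more than $K$ vertices. Suppose that we are given ends $s_j,t_j\in V(G_{i_j})$ for $j\leq m\leq\ell$. Put every other vertex into one of $\ell$ sets $W_1,\dots,W_\ell$, independently and uniformly at random. Deleting all the ends from $G_{i_j}$ leaves a $(K\log n-2\ell)$-connected graph. By Theorem~\ref{Sampling}, $W_j$ induces a connected subgraph of it with probability at least $1-1/(2\ell)$. The probability that $s_j$ or $t_j$ has no $G_{i_j}$-neighbour in $W_j$ is at most $2(1-1/\ell)^{K-2\ell}<1/(2\ell)$. So with positive probability, every $s_j$ can be joined to $t_j$ in $G_{i_j}$ through $W_j$.
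\end{proof}

In the other direction we use a set system which P\'alv\"olgyi \cite{Pal} constructed in his work on indecomposable coverings. We repeat the construction, since we need the sets in a particular order. Call a sequence of sets \emph{convex} if the sets containing any given element are consecutive.

\begin{lemma}\label{Pal}
For all $a,b\geq1$ there are a convex sequence $\mathcal A$ of $a$-sets and a convex sequence $\mathcal B$ of $b$-sets with the following properties. The ground set has fewer than $2^{a+b}$ elements, and each sequence has at most $2^{a+b}$ terms. If $X$ meets every set of $\mathcal A$ and $Y$ meets every set of $\mathcal B$, then $X\cap Y\neq\emptyset$.
\end{lemma}
\begin{proof}
If $a=1$, let $\mathcal B$ consist of one $b$-set, and let $\mathcal A$ list its one-element subsets. The case $b=1$ is symmetric. Otherwise, take disjoint systems $(\mathcal A',\mathcal B')$ for $(a-1,b)$ and $(\mathcal A'',\mathcal B'')$ for $(a,b-1)$, and a new element $z$. Add $z$ to every set of $\mathcal A'$ and every set of $\mathcal B''$. Let $\mathcal A$ be $\mathcal A'$ followed by $\mathcal A''$, and let $\mathcal B$ be $\mathcal B'$ followed by $\mathcal B''$. Convexity and the bounds follow by induction. If $z\notin X$, then $X$ and $Y$ meet in the first system. If $z\notin Y$, then they meet in the second. Otherwise they meet in $z$.
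\end{proof}

Let $\Sigma_1,\dots,\Sigma_p$ be a convex sequence of $\kappa$-sets. The \emph{chain} on this sequence is the graph obtained by taking new disjoint $\kappa$-sets $N_0,\dots,N_p$, and joining each $\Sigma_j$ completely to $N_{j-1}\cup N_j$. We call $N_0$ its \emph{entrance} and $N_p$ its \emph{exit}.

\begin{lemma}\label{Chain}
A chain is $\kappa$-connected, and every path in it from the entrance to the exit meets every $\Sigma_j$.
\end{lemma}
\begin{proof}
A chain is a union of a sequence of copies of $K_{\kappa,\kappa}$, each sharing at least $\kappa$ vertices with the previous one. So it is $\kappa$-connected. By convexity, an element outside $\Sigma_j$ occurs either only before $\Sigma_j$ or only after it. So $\Sigma_j$ separates $N_0\cup\dots\cup N_{j-1}$ from $N_j\cup\dots\cup N_p$.
\end{proof}

Taking $a=b=\kappa$ in Lemma~\ref{Pal}, the chains on $\mathcal A$ and $\mathcal B$ are $\kappa$-connected graphs on $O(\kappa4^\kappa)$ vertices which are not jointly $2$-linked. So Lemma~\ref{ConnLinked} is best possible up to the value of $K$.

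\section{An application: Partitioning an $r$-edge-coloured $K_n$ into $r$ monochromatic cycles}\label{SecApp}
To deduce Theorem~\ref{Positive} we follow Pokrovskiy's treatment of three colours in \cite{PokSparse}, with Theorem~\ref{Sparse} in place of Theorem~\ref{Pok}. The last two colours are handled by the following results.

\begin{theorem}[Bessy and Thomass\'e, \cite{BT}; Letzter, \cite{Letzter}]\label{Two}
There is an $n_0$ with the following property. Let $F$ be a $2$-edge-coloured graph which is either complete, or satisfies $|F|\geq n_0$ and $\delta(F)\geq\frac34|F|$. Then $F$ has a vertex partition into two monochromatic cycles of different colours.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Positive}]
By Lemma~\ref{ConnLinked}, we may assume that the first $r-2$ colour classes are jointly $\ell$-linked. Apply Theorem~\ref{Sparse} to them with $\eps=1/\max(10,n_0)$. Let $W$ be the set of vertices of $K_n$ which are on none of the resulting cycles. Every vertex of $W$ has at most $\eps|W|$ neighbours in $W$ in the first $r-2$ colours.

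Let $F$ be the graph on $W$ formed by the last two colours. If $|W|<1/\eps$, then $F$ is complete. Otherwise $|W|\geq n_0$ and $\delta(F)\geq|W|-1-\eps|W|\geq\frac45|W|$. In both cases Theorem~\ref{Two} finishes the proof.
\end{proof}

We turn to Theorem~\ref{Negative}. We start from a colouring in which any cover must use many monochromatic components. We then connect the components by chains, in such a way that only one colour can make use of them. The starting colouring is a variant of that of Li and Wang \cite{LW}, and its analysis follows their idea. The variant is needed to keep the number of parts of each colour bounded.

\begin{lemma}\label{Base}
There is an absolute constant $k$ such that for every sufficiently large $s$ there is an $m_1$ with the following property. For every multiple $m$ of $m_1$, there is an $s$-edge-colouring of $K_{km}$ such that the following hold.
\begin{enumerate}[\normalfont(i)]
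\item Each colour class is a union of at most $k$ disjoint graphs, called \textbf{patches}.
\item For every family $\mathcal F$ of at most $2s$ patches, there is a set $S$ of vertices whose neighbourhood $N_{\mathcal F}(S)$ in the union of $\mathcal F$ has size at most $|S|-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=4^{-12}$, $q=100/\rho$, and $k=2^{31+q}$. For large $s$ there are sets $P_1,\dots,P_k\subseteq[s]$ with $|P_i\setminus P_j|\geq s/5$ for all $i\neq j$, since random sets will do. Order the vertices, and divide them into consecutive intervals $A_1,\dots,A_k$ of size $m$.

Each $y\in A_j$ receives distinct labels $\pi_y(1),\dots,\pi_y(j)$, where $\pi_y(i)\in P_i\setminus P_j$ for $i<j$, and $\pi_y(j)\in P_j$. Consider the distribution obtained by choosing these labels in turn, each uniformly from the values allowed. There are at least $s/6$ options at each step. All probabilities are rational, so for a suitable $m_1$ we can label $A_j$ so that the labels of a uniformly random $y\in A_j$ have exactly this distribution.

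For $x<y$ with $x\in A_i$, give the edge $xy$ the colour $c=\pi_y(i)$, and put it into the patch $F_{i,c}$. Only nonempty graphs $F_{i,c}$ count as patches, and for these we have $c\in P_i$. A vertex $v$ of $F_{i,c}$ either lies in $A_i$ or has $\pi_v(i)=c$. The labels of a vertex are distinct, and if $v\in A_j$ has $\pi_v(i)=c$ with $i\neq j$, then $c\notin P_j$. So patches of the same colour are disjoint, which proves (i).

For (ii), let $t_i$ be the number of patches $F_{i,c}$ in $\mathcal F$, so that $\sum_i t_i\leq2s$. Call $i$ \emph{heavy} if $t_i>s/12$, and \emph{light} otherwise. Fewer than $24$ indices are heavy. The $q$ intervals $(k-2^{u+1},k-2^u]$ with $31\leq u<31+q$ are disjoint. So one of them, say $I=(k-2^{u+1},k-2^u]$, satisfies $\sum_{i\in I}t_i\leq\rho s/50$.

Let $S$ be the set of vertices $y\in A_j$ with $j\in I$ such that $F_{i,\pi_y(i)}\notin\mathcal F$ for every light $i\leq j$. Given the previous labels, the probability that $F_{i,\pi_y(i)}\in\mathcal F$ is at most $6t_i/s$. Since $1-x\geq4^{-x}$ for $0\leq x\leq\frac12$, we get
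$$|S|\geq2^um\prod_{i\text{ light}}(1-6t_i/s)\geq\rho2^um.$$
Now let $xy$, with $x<y$, be an edge of some $F_{i,c}\in\mathcal F$. If $y\in S$, then $i$ is heavy, so there are at most $24m$ possibilities for $x$. If $x\in S$, then $i\in I$, the vertex $y$ lies in one of the last $2^{u+1}$ sets $A_j$, and $F_{i,\pi_y(i)}\in\mathcal F$. The number of such $y$ is at most $2^{u+1}m\sum_{i\in I}6t_i/s\leq\rho2^um/4$. As $\rho2^u\geq128$, we obtain $|S|-|N_{\mathcal F}(S)|\geq(\frac34\rho2^u-24)m\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Negative}]
Let $s=r-1>k$ be large enough for Lemma~\ref{Base}, let $n$ be large, and put $\kappa=\lceil\frac13\log n\rceil$. Let $m$ be the largest multiple of $m_1$ with $km\leq n-n^{3/4}$. Colour a $K_{km}$ inside $K_n$ as in the lemma. The set $E$ of the other vertices satisfies $n^{3/4}\leq|E|\leq2n^{3/4}$.

For every unordered pair of patches of different colours, take a new copy of the system from Lemma~\ref{Pal} with $a=b=\kappa$. Give its sequence $\mathcal A$ to one of the two patches and its sequence $\mathcal B$ to the other. For each patch, concatenate the sequences which it has been given. The result is convex. Build the chain on it, using new sets $N_j$, and join the entrance completely to the patch. Give all these edges the colour of the patch. No edge is coloured twice, and chains of the same colour are disjoint. The chains have $O_r(\kappa4^\kappa)=O_r(n^{2/3}\log n)$ vertices in total, which we take from $E$. Let $W$ be the rest of $E$.

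Colour the edges inside $W$ so that each of the $r$ colours forms a $\kappa$-connected graph spanning $W$. A random colouring will do. Next, for every vertex $v\notin W$ and every $i\in[r]$, give colour $i$ to $\kappa$ edges from $v$ to $W$, unless $v$ lies in a patch of colour $i$, or in a chain of colour $i$ but not in its exit. Give all remaining edges colour $r$.

A graph stays $\kappa$-connected if we add a vertex with $\kappa$ neighbours in it, or a $\kappa$-connected graph which shares $\kappa$ vertices with it. For a fixed colour, start with $W$, add the vertices joined to $W$, then the chains, and then the vertices of the patches. This shows that every colour class is spanning and $\kappa$-connected.

Consider $r$ disjoint monochromatic paths. This covers the case of cycles too. Call one of them \emph{long} if it contains edges of two different patches. In its own colour, a patch together with its chain is attached to the rest of the graph only at the exit. So a long path crosses some chain from entrance to exit, and by Lemma~\ref{Chain} it meets every set in the sequence of that chain. By Lemma~\ref{Pal}, two long paths of different colours would therefore intersect. Hence all long paths have the same colour, and the family $\mathcal F$ of patches whose edges are used has size at most $r+k\leq2s$.

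Take $S$ as in Lemma~\ref{Base}(ii), and orient the paths. Every covered vertex of $S$ is either the last vertex of its path, or is followed by a vertex of $N_{\mathcal F}(S)\cup E$. So at least
$$|S|-|N_{\mathcal F}(S)|-|E|-r\geq m-|E|-r\geq n/(2k)$$
vertices are uncovered.
\end{proof}

\section{Concluding remarks}

\subsubsection*{Other host graphs}
Theorem~\ref{Sparse} applies to any host graph. If an $r$-edge-coloured graph has independence number $\alpha$, has no isolated vertices, and has $K(r,\alpha)\log n$-connected colour classes, then Corollary~\ref{SparseConn} partitions it into $r$ cycles of different colours. The number of cycles does not depend on $\alpha$. The same conclusion holds for $K_{n,n}$ with $K(r)\log n$-connected colour classes. There $H$ is a balanced complete bipartite graph, so $\Delta(H)\leq|H|/3$ forces it to be empty.

\subsubsection*{The constant in Theorem~\ref{Sparse}}
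Our proof uses the Regularity Lemma and gives a very large $\ell$. In particular it does not recover the constants in Theorems~\ref{CE} and~\ref{Pok}.
\begin{problem}
Does Theorem~\ref{Sparse} hold with $\ell$ polynomial in $r$ and $1/\eps$?
\end{problem}

\subsubsection*{Few colours}
For $r=3$, Theorem~\ref{Positive} involves a single colour class, so constant connectivity is enough by \cite{TW}. By Theorem~\ref{Negative} it is not enough for large $r$, but our value of $r_0$ is enormous.
\begin{problem}
What is the smallest $r$ for which no constant lower bound on the connectivity of the colour classes guarantees a partition of $K_n$ into $r$ monochromatic cycles?
\end{problem}

\end{document}
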